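# A short proof of the existence of the fundamental group scheme over a Dedekind base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antei, Emsalem and Gasbarri proved that, under suitable hypotheses, the pointed finite torsors and the pointed quasi-finite torsors on a scheme over a Dedekind base form cofiltered categories. We prove all cases of their theorem by one argument, based on an elementary freeness lemma for local rings. The proof forms no quotient by a group scheme and does not assume Nori's theorem over a field. It also shows that the fibres need not be normal or irreducible in the quasi-finite case.

## 1. Introduction

Let $S$ be a Dedekind scheme, that is, a locally noetherian, irreducible, normal scheme of dimension at most $1$. Let $\eta=\operatorname{Spec}K$ be its generic point. Throughout, $X$ is a connected, locally noetherian, flat $S$-scheme with a section $x\in X(S)$.

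Let $\mathcal Qf(X)$ be the category of triples $(Y,G,y)$, where $G$ is an affine, flat, quasi-finite $S$-group scheme, $Y\to X$ is an fpqc $G$-torsor, and $y\in Y(S)$ lies over $x$. Here "quasi-finite" includes "of finite type". A morphism consists of a homomorphism of groups and an equivariant pointed $X$-morphism of torsors. Let $\mathcal P(X)$ be the full subcategory of triples with $G$ finite.

When $\mathcal P(X)$ is cofiltered, the limit of the groups $G$ is the *fundamental group scheme* $\pi_1(X,x)$. In the same way, $\mathcal Qf(X)$ defines $\pi_1(X,x)^{\mathrm{qf}}$.

### Known results

Nori [No, Ch. II] proved that $\mathcal P(X)$ is cofiltered when $S$ is the spectrum of a field and $X$ is reduced. Gasbarri [Ga] stated this for integral $X$ over a Dedekind base, but a lemma in his proof is false, by an example of Tong [AEG, §6]. The best general result is the following.

**Theorem 1** (Antei–Emsalem–Gasbarri [AEG, Théorème 4.2]). *Suppose that $X\to S$ is separated and locally of finite type, and consider the conditions:*

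- *(A) every fibre $X_s$ is reduced;*
- *(B) $X$ is integral and normal;*
- *(C) every fibre $X_s$ is integral and normal.*

*Under (A) or (B), $\mathcal P(X)$ is cofiltered and has finite fibre products. Under (C), the same holds for $\mathcal Qf(X)$, and the inclusion $\mathcal P(X)\to\mathcal Qf(X)$ is fully faithful and preserves finite fibre products.*

There are also Tannakian constructions for projective schemes over certain discrete valuation rings [MS, HS]. The only proof of Theorem 1 in full generality that I know is the original one.

That proof applies Nori's theorem on the generic fibre, and then extends a reduction of structure group from $X_\eta$ to $X$. For this it uses Anantharaman's theorem on quotients by quasi-finite group schemes [An], an affineness result for these quotients, and a four-case isomorphism criterion [AEG, §2]. It then needs separate extension arguments for (A), (B) and (C), and a spreading-out step [AEG, §3].

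### What is new

We replace all of these steps, including Nori's theorem, by Lemma 3 below and standard properties of henselization. We work under a single hypothesis:

> **(N)** $X$ is reduced, and each local ring $\mathcal O_{X,\xi}$ is integrally closed in $\mathcal O_{X,\xi}[1/\pi]$.

Here $\pi$ is a uniformizer of $\mathcal O_{S,s}$, where $s$ is the image of $\xi$. If $s=\eta$, we put $\pi=1$. In both cases $\mathcal O_{S,s}[1/\pi]=K$.

**Theorem 2.** *Assume (N).*

1. *$\mathcal P(X)$ has all finite limits. In particular it is cofiltered.*
2. *If every fibre $X_s$ is connected, the same holds for $\mathcal Qf(X)$.*
3. *The inclusion $\mathcal P(X)\to\mathcal Qf(X)$ is fully faithful and preserves finite limits.*

*Theorem 2 implies Theorem 1.* Clearly (B) implies (N), while (C) implies (A) and the connectedness of the fibres. It remains to see that (A) implies (N).

Under (A), $X$ is reduced because it is $S$-flat and $X_\eta$ is reduced. Let $O=\mathcal O_{X,\xi}$, and suppose that $a/\pi^m$ is integral over $O$, with $a\in O$ and $m\ge1$. Clearing denominators in a monic equation gives $a^n\in\pi O$ for some $n$. Since $O/\pi O$ is reduced, $a\in\pi O$. Induction on $m$ gives $a/\pi^m\in O$. ∎

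Condition (N) also covers reduced schemes that are normal outside the generic fibre, as in the variant of (B) in the introduction of [AEG]. Part (2) is stronger than the corresponding part of Theorem 1. For example, it applies to semistable curves with singular fibres.

The proof occupies Sections 2 and 3. Section 4, which the proof does not use, shows that connectedness of the fibres is necessary in (2). It also answers negatively the question, left open in [AEG, §1.1], of whether integrality of $X$ suffices in (1).

**Credit for ideas.** The candidate for the fibre product is the one used in [Ga] and [AEG]. The open-and-closed argument goes back to Nori; see the account in [Zh, §1]. The choice of a basis of the form $1\otimes b_i$ in Lemma 3 is borrowed from Grothendieck's treatment of finite flat equivalence relations [SGA3, V, §4]. The new point is that this device still works modulo torsion, and so proves directly that the candidate is flat over $X$.

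## 2. Local algebra

Besides basic facts on flatness and descent, we use two textbook properties of henselian rings.

**(H1)** The henselization $O^h$ of a local ring $O$ is a henselian local ring with the same residue field, and is a filtered colimit of étale $O$-algebras [EGA, 18.6]. Hence it is flat over $O$, and it is reduced if $O$ is. If $\pi\in O$ is a nonzerodivisor and $O$ is integrally closed in $O[1/\pi]$, then $O^h$ is integrally closed in $O^h[1/\pi]$. This is because integral closure commutes with étale base change [St, Tag 03GE] and with filtered colimits.

**(H2)** Let $T$ be an affine quasi-finite scheme over a henselian local ring $A$, and let $t\in T$ lie over the closed point. Then $\mathcal O_{T,t}$ is finite over $A$, and $\operatorname{Spec}\mathcal O_{T,t}$ is an open subscheme of $T$ [EGA, 18.5.11].

For finite $T$, (H2) is the defining property of henselian rings. For quasi-finite $T$, it is the usual local form of Zariski's main theorem.

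**Lemma 3.** *Let $A\to B$ be a finite homomorphism of local rings, and let $\pi\in A$ be a nonzerodivisor on both $A$ and $B$. Suppose that:*

- *(a) $A$ is reduced and integrally closed in $A[1/\pi]$;*
- *(b) the map $\operatorname{Spec}B[1/\pi]\to\operatorname{Spec}A[1/\pi]$ has open image;*
- *(c) the quotient $C$ of $B\otimes_AB$ by its $\pi$-power torsion is flat over $B$, acting on the first factor.*

*Then $B$ is a free $A$-module.*

*Proof.* By (a), every idempotent of $A[1/\pi]$ lies in the local ring $A$. So $\operatorname{Spec}A[1/\pi]$ is connected. The image in (b) is open and nonempty, and it is closed by finiteness. Hence the map in (b) is surjective. Since $A$ is reduced, it follows that $A[1/\pi]\subset B[1/\pi]$, and so $A\subset B$.

The $B$-module $C$ is finite and flat, hence free. It is generated by the elements $1\otimes b$. By Nakayama's lemma, it has a basis $1\otimes b_1,\dots,1\otimes b_n$. The $b_i$ are then linearly independent over $A$, because $A\subset B$. We show that they generate $B$.

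Put $M=B/\sum Ab_i$. Since $C[1/\pi]=(B\otimes_AB)[1/\pi]$, we have $B\otimes_AM[1/\pi]=0$. The support of a finite module commutes with base change, and the map in (b) is surjective. Therefore $M[1/\pi]=0$.

So for any $b\in B$ we can write

$$b=\sum a_ib_i\quad\text{in }B[1/\pi],\qquad a_i\in A[1/\pi].$$

Then $1\otimes b=\sum a_i(1\otimes b_i)$ in $C[1/\pi]$. But $1\otimes b$ lies in $C$, so its coordinates $a_i$ lie in $B$. They are therefore integral over $A$, and by (a) they lie in $A$. ∎

## 3. Proof of Theorem 2

Groups act on the right. By descent, if $(Y,G,y)\in\mathcal Qf(X)$, then $Y\to X$ is affine, quasi-finite and faithfully flat, and it is finite if $G$ is. Conversely, an affine faithfully flat $X$-scheme $Y$ with a $G$-action over $X$ is a torsor if the map $(u,g)\mapsto(u,ug)$ is an isomorphism $Y\times_SG\to Y\times_XY$.

For an $S$-scheme $T$, let $T^\flat\subset T$ be the closed subscheme defined by the ideal of $\mathcal O_S$-torsion, $\ker(\mathcal O_T\to\mathcal O_T\otimes_{\mathcal O_S}K)$. Over $S$, flat means torsion-free. Hence:

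- $T^\flat$ is $S$-flat and has the same generic fibre as $T$;
- $T^\flat(W)=T(W)$ for every flat $S$-scheme $W$;
- the formation of $T^\flat$ commutes with flat base change $T'\to T$.

Both categories have the final object $(X,1,x)$, so it suffices to construct fibre products. Fix two morphisms in $\mathcal Qf(X)$,

$$f_i:(Y_i,G_i,y_i)\longrightarrow(Y_0,G_0,y_0),\qquad i=1,2.$$

### Step 1. The candidate

The scheme $Y=Y_1\times_XY_2$ is a torsor under $G=G_1\times_SG_2$. Consider the closed subschemes

$$P=Y_1\times_{Y_0}Y_2\subset Y,\qquad \Gamma=G_1\times_{G_0}G_2\subset G,$$

and put

$$Z=P^\flat,\qquad H=\Gamma^\flat,\qquad z=(y_1,y_2).$$

The schemes $S$, $H$, $H\times_SH$ and $Z\times_SH$ are $S$-flat. It follows that $z\in Z(S)$, that $H$ is a subgroup scheme of $G$, and that $H$ acts on $Z$. The group $H$ is affine, flat and quasi-finite over $S$, and it is finite if $G$ is. The morphism $Z\to X$ is affine and quasi-finite.

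Two points of $P$ over the same point of $X$, with values in any scheme, differ by a unique point $(g_1,g_2)$ of $G$. As $G_0$ acts freely on $Y_0$, the elements $g_1$ and $g_2$ have the same image in $G_0$. Thus $P\times_S\Gamma\cong P\times_XP$. Consequently $(u,h)\mapsto(u,uh)$ is an isomorphism

$$Z\times_SH\ \xrightarrow{\ \sim\ }\ (Z\times_XZ)^\flat, \tag{1}$$

since both sides are $S$-flat and have the same points with values in flat $S$-schemes.

Next define $\delta:Y\to G_0$ by $f_2(u_2)=f_1(u_1)\,\delta(u_1,u_2)$. Then $P$ is the inverse image under $\delta$ of the unit section. The space $(G_0)_\eta$ is discrete, so

$$\text{the underlying set of }Z_\eta=P_\eta\text{ is open in }Y_\eta. \tag{2}$$

### Step 2. The morphism $Z\to X$ is flat

Let $\zeta\in Z$ have image $\xi\in X$, and let $\pi$ be as in (N). Put $A=\mathcal O_{X,\xi}^h$, and use subscripts for base change from $X$.

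Since $A$ has the same residue field as $\xi$, the point $\zeta$ determines a point in the closed fibre of $Z_A$. Let $B$ be the local ring of $Z_A$ at this point. By (H2), $B$ is finite over $A$, and $\operatorname{Spec}B$ is open in $Z_A$. The ring $A$ is flat over $X$ and the ring $B$ is flat over $Z$. So both are $S$-flat, and $\pi$ is a nonzerodivisor on both.

We check the hypotheses of Lemma 3.

(a) This follows from (N) and (H1).

(b) By (2), $\operatorname{Spec}B[1/\pi]$ is an open subset of $Y_{A[1/\pi]}$. The map $Y_{A[1/\pi]}\to\operatorname{Spec}A[1/\pi]$ is flat and of finite presentation, hence open.

(c) Flat base change of (1) gives $(Z_A\times_AZ_A)^\flat\cong Z_A\times_SH$, compatibly with the first projections. So $\operatorname{Spec}C=(\operatorname{Spec}B\times_A\operatorname{Spec}B)^\flat$ is an open subscheme of $\operatorname{Spec}B\times_SH$, which is flat over $B$.

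By Lemma 3, $B$ is flat over $A$, hence over $\mathcal O_{X,\xi}$. The map $\mathcal O_{Z,\zeta}\to B$ is flat and local, hence faithfully flat. Therefore $\mathcal O_{Z,\zeta}$ is flat over $\mathcal O_{X,\xi}$.

### Step 3. The morphism $Z\to X$ is surjective

We now assume either that the groups $G_i$ are finite, or that the fibres $X_s$ are connected. The image $U$ of $Z\to X$ contains $x(S)$. It is open, because $Z\to X$ is flat and of finite type and $X$ is locally noetherian.

If the $G_i$ are finite, then $Z\to X$ is finite, so $U$ is also closed. As $X$ is connected, $U=X$.

Suppose instead that the fibres are connected. For every $s\in S$, the group $G_s$ is finite over the residue field of $s$. Hence $Y_s\to X_s$ is finite, and so is $Z_s\to X_s$. Thus $U\cap X_s$ is open and closed in $X_s$, and it contains $x(s)$. Again $U=X$.

### Step 4. Conclusion

By Step 2, $Z\times_XZ$ is flat over $S$. So (1) reads $Z\times_SH\cong Z\times_XZ$. By Steps 2 and 3, $Z\to X$ is faithfully flat. Hence $(Z,H,z)$ is an object of $\mathcal Qf(X)$, and it lies in $\mathcal P(X)$ if the $G_i$ are finite.

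Let $(T,N,t)$ be an object of $\mathcal Qf(X)$ with morphisms to $(Y_1,G_1,y_1)$ and $(Y_2,G_2,y_2)$ that agree over $(Y_0,G_0,y_0)$. Such a pair amounts to a homomorphism $N\to\Gamma$ and an equivariant pointed $X$-morphism $T\to P$. Since $N$ and $T$ are $S$-flat, these factor uniquely through $H$ and $Z$. So $(Z,H,z)$ is the fibre product. This proves parts (1) and (2).

Finally, $\mathcal P(X)$ is a full subcategory of $\mathcal Qf(X)$ by definition, with the same final object. We have just seen that its fibre products satisfy the universal property in $\mathcal Qf(X)$. This proves part (3). ∎

## 4. Two complements on the hypotheses

In a cofiltered category, any two parallel arrows become equal after composition with some arrow into their source. We give two situations in which this fails.

**Proposition 4.** *Assume (N). Then $\mathcal Qf(X)$ is cofiltered if and only if every fibre $X_s$ is connected.*

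*Proof.* One direction is Theorem 2. For the other, note first that $X_\eta$ is connected, because by (N) its idempotents extend to $X$. So suppose that $s$ is a closed point and $X_s=F_0\sqcup F_1$, with $F_0,F_1$ closed and nonempty and $x(s)\in F_0$.

Put $U_0=X\setminus F_1$ and $U_1=X\setminus F_0$. These open sets cover $X$, and their intersection is $X\setminus X_s$. Define open subschemes

$$G=(S\times\{0\})\sqcup((S\setminus\{s\})\times\{1\})\subset S\times\mathbb Z/2,$$

$$Y=(U_0\times\{0\})\sqcup(U_1\times\{1\})\subset X\times\mathbb Z/2.$$

Then $G$ is a flat quasi-finite subgroup scheme. It is affine over $S$ because $s$ is a Cartier divisor. The scheme $Y$ is a $G$-torsor, trivial over each $U_i$, and it is pointed by $(x,0)$.

The inclusion and the zero map are two morphisms from $Y$ to the trivial pointed $\mathbb Z/2$-torsor. A morphism $T\to Y$ equalizing them has image in $U_0\times\{0\}$. So $T\to X$ is not surjective, and $T$ is not a torsor. ∎

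**Proposition 5.** *Let $p$ be a prime, $R=\mathbb F_p[[\pi]]$, and $D=R[t^p,\pi t]\subset R[t]$. Point $X=\operatorname{Spec}D$ by $t=0$. Then $X$ is integral, and faithfully flat and of finite type over $R$, but $\mathcal P(X)$ is not cofiltered.*

*Proof.* Only the last assertion needs proof. Consider the $\alpha_p$-torsor

$$Y=\operatorname{Spec}D[w]/(w^p-t^p),$$

pointed by $w=0$. The function $g=\pi w-(\pi t)$ on $Y$ satisfies $g^p=0$ and vanishes at the base point. It defines a morphism from $Y$ to the trivial pointed $\alpha_p$-torsor, equivariant for multiplication by $\pi$ on $\alpha_p$. The zero map, with the zero homomorphism, is a second morphism.

Suppose that a morphism of torsors $T\to Y$ equalizes the two. Then $\pi t\in\pi\,\mathcal O(T)$. Since $\mathcal O(T)$ is faithfully flat over $D$, we get $\pi t\in\pi D$, that is, $t\in D$. This is false, because in every element of $D$ the coefficient of $t$ is divisible by $\pi$. ∎

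This argument uses only that $T$ is affine and faithfully flat over $X$. It therefore also rules out a universal profinite pointed torsor on this $X$, since uniqueness in the universal property would force such a torsor to equalize the two morphisms.
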